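# When the electron-phonon coupling follows the inverse participation ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of amorphous silicon suggest that the thermal variance of an electronic eigenvalue is proportional to the inverse participation ratio (IPR) of its state. The existing explanation discards interference between atoms. We keep all such terms and prove bounds that are uniform in the size of the sample and the shape of the state. For any short-range Hamiltonian with a nonvanishing pressure coefficient, the variance lies between a power of the IPR and a multiple of it. On tetrahedral networks with bond-length coupling, it is bounded on both sides by multiples of the IPR. This covers every eigenstate of the gapped Weaire-Thorpe model. For a one-orbital model we obtain the exact proportionality constant at the band edge in the limit of weak bond bending. We also obtain nonperturbative bounds at all temperatures. Counterexamples show that the law can fail on a sixfold lattice, and that its mode-by-mode version fails even on diamond.

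## I. INTRODUCTION

A disordered semiconductor has localized states at its defects and in its band tails. Their shapes vary greatly, from compact dangling bonds to the branched filaments found in models of amorphous silicon (a-Si) [1]. The IPR condenses each shape into one number.

The coupling of these states to the lattice controls their line widths and their relaxation on trapping a carrier. Its growth with localization is an old theme in the theory of the mobility edge [2,3]. It would be useful to know when the IPR alone fixes its size.

Cobb and Drabold observed a correlation between eigenvalue fluctuations and the IPR in chalcogenide glasses [4]. Atta-Fynn, Biswas and Drabold found a linear relation in a-Si and proposed that both the variance and the squared coupling to each phonon are proportional to the IPR [5]. Their derivation drops the off-diagonal terms and assumes that the remaining ones are nearly site independent. A 2026 review still rests the relation on simulation and this argument [6]. The first-order relation is exact when site energies fluctuate independently, as in exchange narrowing [7] and the theory of level velocities [8], and related formulas are used for molecular reorganization energies [9]. In an elastic network, however, displacements have long-range correlations and the forces from neighboring bonds can cancel. We know of no earlier lower bound in terms of the IPR that controls these cancellations.

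In this paper we supply such bounds. We regard the electron as a source of stress, and ask how nearly that stress can balance itself. The main step is a geometric inequality showing that a tetrahedral network admits no nearly balanced stress. It requires neither periodicity nor weak topological disorder, and it allows isolated overcoordinated atoms. All results are analytic.

## II. THEORY

Consider a finite three-dimensional network with a free surface. The atoms, at positions $R_i$, are at least $r_-$ apart. A bond $b=ij$ has length $r_b\le r_+$ and direction $n_{ij}$, and no atom has more than $z$ bonds. For displacements $u_i$ we define the bond stretches $e=Bu$ and a gradient norm by
$$e_b=n_{ij}\cdot(u_j-u_i),\qquad \|\nabla u\|^2=\sum_b|u_j-u_i|^2 .$$

Each atom carries a bounded number of orthonormal orbitals. The Hamiltonian $H$ has bounded elements and range $r_+$. Its first-order change is
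$$\delta H=\sum_b \mathbf h_b\cdot(u_j-u_i),\tag{1}$$
where $\mathbf h_b$ is a bounded vector of Hermitian matrices acting on orbitals within $r_+$ of $R_i$. We call the coupling *radial* if $\mathbf h_b=n_{ij}h_b$, so that $H$ responds only to bond lengths. For a normalized eigenstate $\psi$ with energy $\lambda$, let $q_i$ be the charge on atom $i$ and let $I=\sum_iq_i^2$ be the IPR.

The force-constant matrix $\Phi$ is assumed to obey
$$K_-\|Bu\|^2\le u\cdot\Phi u\le K_+\|Bu\|^2+K_\theta\|\nabla u\|^2 ,\tag{2}$$
with $K_->0$. In a Keating model [10], $K_\pm$ are stretching constants and $K_\theta$ is proportional to the bending constant.

We write $T$ for $k_BT$. Unlabeled norms are $\ell^2$ or $L^2$ norms, and tensors carry the Frobenius norm. Positive constants $c,C$ depend only on the constants in the hypotheses, never on the number of atoms or on the state. We write $X\asymp Y$ for $cY\le X\le CY$.

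By the Hellmann-Feynman theorem,
$$\delta\lambda=g\cdot u=\sum_b f_b\cdot(u_j-u_i),\qquad f_b=\langle\psi|\mathbf h_b|\psi\rangle .$$
The coupling to a normal mode $\chi(\omega)$ is $\Xi(\omega)=g\cdot\chi(\omega)$. For atoms of mass $M$, equipartition gives the variance
$$\mathcal R=\frac TM\sum_{\omega>0}\frac{\Xi^2(\omega)}{\omega^2}
=T\sup_u\frac{(g\cdot u)^2}{u\cdot\Phi u}.\tag{3}$$
Up to a convention for the amplitudes, this is the quantity of Ref. [5] before any terms are dropped. The lattice relaxation energy is $\mathcal R/2T$.

Since $|f_b|$ is at most $C$ times the charge near $b$, we have $\sum_b|f_b|^2\le CI$. For radial coupling, $f_b=s_bn_{ij}$ with a scalar *tension* $s_b$, and $g=B^Ts$. Equations (2) and (3) then give
$$\mathcal R\le T\|s\|^2/K_-\le CTI .\tag{4}$$
For nonradial coupling we also assume uniform rigidity: $\|\nabla u\|^2\le C\,u\cdot\Phi u$ after subtracting a rigid motion that leaves $\lambda$ unchanged. Then $\mathcal R\le CTI$ again. In the other direction,
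$$\mathcal R\ge \frac{T\|g\|_*^2}{K_++K_\theta},\qquad \|g\|_*=\sup_u\frac{g\cdot u}{\|\nabla u\|}.\tag{5}$$
A lower bound therefore requires a good trial displacement.

To build one, we smooth the stress. Let $\eta(x)=\mu^3e^{-\mu|x|}/8\pi$, with $\mu r_+\le1$. Put $\eta_i(x)=\eta(x-R_i)$, and let $\eta_b(x)$ be the average of $\eta(x-y)$ over points $y$ on bond $b$. We use two elementary estimates,
$$\Big\|\sum_i a_i\,\varphi(\cdot-R_i)\Big\|^2\le\|a\|^2\Big(\int\varphi\Big)\sup_x\sum_i\varphi(x-R_i),\qquad
\Big\|\sum_i|a_i|\eta_i\Big\|\ge\|\eta\|\,\|a\| .\tag{6}$$
The first is the Cauchy-Schwarz inequality for a kernel $\varphi\ge0$. The second follows by discarding positive cross terms.

The smoothed Irving-Kirkwood stress [11] is
$$\Sigma(x)=\sum_b\eta_b(x)\,f_b\otimes(R_j-R_i).\tag{7}$$
Given a vector field $v$, set $u_i=\int\eta_iv$. Then $u_j-u_i=\int\eta_b\,(\nabla v)(R_j-R_i)$. Since $\int\eta_b=1$ and $\sum_b\eta_b\le C$, we have $\|\nabla u\|\le C\|\nabla v\|$. Hence
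$$\int\Sigma:\nabla v=g\cdot u\le C\|g\|_*\|\nabla v\|.\tag{8}$$

Choose $v$ so that the Fourier transform of $\nabla v$ is $k\otimes k/k^2$ times that of $\operatorname{tr}\Sigma$. Write $\operatorname{dev}$ for the traceless part of a tensor. Then
$$\operatorname{div}v=\operatorname{tr}\Sigma,\qquad \|\nabla v\|=\|\operatorname{tr}\Sigma\|,\qquad \|\operatorname{dev}\nabla v\|=\sqrt{2/3}\,\|\operatorname{tr}\Sigma\| .$$
Inserting $\Sigma:\nabla v=\frac13(\operatorname{tr}\Sigma)^2+\operatorname{dev}\Sigma:\operatorname{dev}\nabla v$ in Eq. (8) gives
$$\|\operatorname{tr}\Sigma\|\le\sqrt6\,\|\operatorname{dev}\Sigma\|+C\|g\|_* .\tag{9}$$
This is a form of the trace-dev-div inequality of continuum elasticity [12]. The threshold $1/\sqrt6$ that it produces below is the one introduced by Cordes for elliptic equations [13].

It remains to relate stress to charge. The deformation-potential tensor of a normalized state $\phi$ is
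$$\mathcal D[\phi]=\sum_b\langle\phi|\mathbf h_b|\phi\rangle\otimes(R_j-R_i).$$
Its trace is the rate of change of energy under uniform dilation. Fix $\delta>0$, and consider all normalized $\phi$ with $\|(H-\lambda)\phi\|\le\delta$. We use two conditions on these states.

**(P)** The trace $\operatorname{tr}\mathcal D[\phi]$ has a fixed sign and magnitude at least $D>0$. In words, states near $\lambda$ move the same way under pressure.

**(P′)** In addition, $|\operatorname{dev}\mathcal D[\phi]|\le\kappa|\operatorname{tr}\mathcal D[\phi]|$ for a fixed $\kappa<1/\sqrt6$.

We take the sign in (P) to be positive; otherwise reverse the sign of every $\mathbf h_b$, which does not change $\mathcal R$.

Let $\Theta_x$ multiply the orbitals of atom $i$ by $\sqrt{\eta_i(x)}$, and put
$$Q(x)=\|\Theta_x\psi\|^2=\sum_i\eta_i(x)q_i,\qquad \phi_x=\Theta_x\psi/\sqrt{Q(x)} .$$
Over the range of $H$ the weights change by factors $1+O(\mu)$, uniformly in $x$. As in the Combes-Thomas argument [14], it follows that
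$$\|(H-\lambda)\phi_x\|=\|(H-\Theta_xH\Theta_x^{-1})\phi_x\|=O(\mu).$$
Likewise $\eta_b/\sqrt{\eta_k\eta_l}=1+O(\mu)$ for atoms $k,l$ on which $\mathbf h_b$ acts. Each atom meets boundedly many $\mathbf h_b$, so
$$\Sigma(x)=Q(x)\,\big(\mathcal D[\phi_x]+O(\mu)\big).\tag{10}$$
Fix $\mu$ small enough that (P) applies to every $\phi_x$ and the error is small compared with $D$. With Eq. (6) we obtain
$$\operatorname{tr}\Sigma\ge \tfrac12DQ,\qquad|\Sigma|\le AQ,\qquad\|\operatorname{tr}\Sigma\|^2\ge cI,\tag{11}$$
where $A$ is a constant. No assumption on the decay or smoothness of $\psi$ has been made.

## III. METHOD

We now show that local geometry can control the shear term in Eq. (9), with no condition on the electrons.

Divide the atoms into *regular* and *exceptional* ones, with no two exceptional atoms bonded to each other. An exceptional atom may be fivefold or arbitrarily distorted. We call the network *tetrahedral* if the following hold with uniform constants.

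**(T1)** A regular atom has at most four bonds. Any three or fewer of its bond directions have Gram determinant bounded away from zero.

**(T2)** A regular fourfold atom lies inside the tetrahedron of its neighbors, so that $\sum_jw_{ij}n_{ij}=0$ with $w_{ij}>0$. Let $m_{ij}=\frac12$ if $j$ is regular and $m_{ij}=1$ otherwise. Normalize $w$ so that
$$\tau_i=\sum_jm_{ij}w_{ij}r_{ij}\,n_{ij}\otimes n_{ij}\tag{12}$$
has unit trace. Then $|\operatorname{dev}\tau_i|\le\kappa$ for a fixed $\kappa<1/\sqrt6$.

**(T3)** Two regular atoms within distance $\rho$ are joined through regular atoms by a path of at most $\ell(\rho)$ bonds, for some fixed function $\ell$.

The sample may be any finite piece cut from such a network, with the tensions extended by zero outside it.

Condition (T2) allows large distortions. An ideal tetrahedron has $\operatorname{dev}\tau=0$. If three equal bonds are tilted symmetrically to an angle $\theta$ from the fourth, $\tau$ has the axial eigenvalue $-\cos\theta$, and (T2) holds for $90^\circ<\theta<131.8^\circ$. One exceptional neighbor of an ideal tetrahedron gives $|\operatorname{dev}\tau|^2=2/75$, far below $1/6$.

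Let $s$ be an arbitrary set of tensions and $g=B^Ts$, so that $g_i=-\sum_js_{ij}n_{ij}$. Taking $u=g$ in Eq. (5) shows that $\|g\|\le\sqrt{2z}\,\|g\|_*$. We bound $s$ by $\|g\|_*$ in three steps.

*First, the tensions at a regular atom are fixed by one number, up to the net force.* By Cramer's rule and (T1), the $w_{ij}$ are bounded above and below. At a fourfold atom choose $p_i$ so that $s_{ij}-p_iw_{ij}$ vanishes on one bond. The remaining three bonds are independent and carry the force $g_i$. Thus
$$|s_{ij}-p_iw_{ij}|\le C|g_i| .\tag{13}$$
At a regular atom with fewer bonds, Eq. (13) holds with $p_i=0$ and $w_{ij}=1$.

For bonded regular atoms, $|p_iw_{ij}-p_jw_{ji}|\le C(|g_i|+|g_j|)$. Iterating along a path of length $\ell$ from $i$ to $k$ shows that $p_i$ equals a positive multiple of $p_k$, up to an error $C^\ell\sum_{\rm path}|g_l|$. In particular,
$$p_ip_k\le0\quad\Longrightarrow\quad|p_i|\le C^\ell\sum_{l\in\rm path}|g_l| .\tag{14}$$

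*Second, tension and compression cannot coexist nearby without a force.* Let $F_+$ and $F_-$ be the sums of $\eta_i|p_i|$ over the regular atoms with $p_i>0$ and $p_i<0$, and put $F=F_++F_-$. Here $\mu$ will be chosen independently of Sec. II.

Consider the ball of radius $\rho$ about $x$. If it contains both signs of $p$, Eq. (14) and (T3) bound every $p_i$ in it. If it does not, one of $F_\pm$ receives no contribution from the ball. In either case,
$$\min(F_+,F_-)(x)\le\sum_{|R_i-x|>\rho}\eta_i(x)|p_i|+C_\rho\sum_{|R_l-x|\le\rho'}|g_l| ,$$
where $\rho'=\rho+r_+\ell(2\rho)$. By Eq. (6),
$$\|\min(F_+,F_-)\|\le o_\rho\|p\|+C_\rho\|g\| ,\tag{15}$$
where $o_\rho\to0$ as $\rho\to\infty$ at fixed $\mu$.

*Third, a stress of one sign is mostly pressure.* In Eq. (7), share each bond among its regular ends with the weights $m_{ij}$. Use Eq. (13), together with $|\eta_b-\eta_i|\le\beta\eta_i$, where $\beta=e^{\mu r_+}-1$. This gives
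$$\Sigma=\sum_i\eta_ip_i\tau_i+E,\qquad|E|\le\beta F+C\sum_i\eta_i|g_i| .$$
The trace of the main term has magnitude $F-2\min(F_+,F_-)$. By (T2), its traceless part has norm at most $\kappa F$. Since $\sqrt3+\sqrt6<5$, Eq. (9) yields
$$(1-\sqrt6\,\kappa-5\beta)\|F\|\le2\|\min(F_+,F_-)\|+C\|g\|_* .\tag{16}$$

Choose $\mu$ to make the bracket positive. We have $\|F\|\ge\|\eta\|\|p\|$, so we may then choose $\rho$ large enough to absorb the first term of Eq. (15) on the left. Hence $\|p\|\le C\|g\|_*$. Every bond has a regular end, so Eq. (13) completes the proof of the following statement.

**Network inequality.** *On a tetrahedral network there is a constant $\Lambda$, independent of the sample, such that for all tensions $s$*
$$\|s\|^2\le\Lambda\,\|B^Ts\|_*^2 .\tag{17}$$

We also need the dual form. Let $L^+$ be the pseudoinverse of $\nabla^T\nabla$. Equation (17) says that $N=BL^+B^T\ge1/\Lambda$. The map $J=L^+B^TN^{-1}$ therefore satisfies
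$$BJe=e,\qquad\|\nabla Je\|^2=e\cdot N^{-1}e\le\Lambda\|e\|^2 .\tag{18}$$
Constraint counting [15] suggests that the bond lengths of a fourfold network can be prescribed independently. Equation (18) shows that they can, at an elastic cost that is uniform in the size of the sample.

## IV. RESULTS

**Result 1.** *Assume (P). There is an exponent $\nu$, independent of the sample and the state, such that*
$$cTI^\nu\le\mathcal R\le CTI .\tag{19}$$
*One may take $\nu=1$ in either of two cases:*

*(a) the network is tetrahedral and the coupling is radial;*

*(b) condition (P′) holds, for any network and coupling.*

The upper bound was proved in Sec. II. For (a), insert $u=Js$ in Eq. (3). With Eq. (4) this gives
$$\frac{T}{K^*}\sum_bs_b^2\le\mathcal R\le\frac{T}{K_-}\sum_bs_b^2,\qquad K^*=K_++\Lambda K_\theta .\tag{20}$$
Also $\operatorname{tr}\Sigma=\sum_b\eta_br_bs_b$, so Eqs. (6) and (11) give $\|s\|^2\ge cI$.

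For (b), Eq. (10) with small $\mu$ gives $|\operatorname{dev}\Sigma|\le\kappa'\operatorname{tr}\Sigma$ for some $\kappa'<1/\sqrt6$. Equations (9), (11) and (5) then prove the claim.

For the general bound, put the origin at the atom of largest charge. That charge is at least $I$, so $Q_0=\int_{|x|\le r_+}Q$ lies between $cI$ and $1$. Set $\gamma=D/4A\le\sqrt3/2$, and take
$$\vartheta(x)=\min\{1,(r_+/|x|)^\gamma\},\qquad v=x\,\max\{\vartheta-Q_0/4,\,0\}.$$
On the support of $v$, Eq. (11) gives
$$\Sigma:\nabla v\ge Q\big[\tfrac12D(\vartheta-Q_0/4)-A\gamma\vartheta\big]=\tfrac14DQ\,(\vartheta-Q_0/2).$$
Since $\int Q=1$, the integral is at least $DQ_0/8$. The support has radius $r_+(4/Q_0)^{1/\gamma}$, so $\|\nabla v\|^2\le CQ_0^{2-3/\gamma}$. Equations (8) and (5) now give Eq. (19) with $\nu=3/\gamma$. This completes the proof.

Equation (20) identifies a controlled diagonal approximation. It is diagonal in the bonds, and for identical bonds its relative error is at most $\Lambda K_\theta/K_+$.

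Condition (P) holds throughout the spectrum of the Weaire-Thorpe model [16]. There $H=H_1+H_2$, where $H_1$ is intra-atomic and $H_2$ joins the two hybrids of each bond with strength $V_b$. Hybrids on broken bonds are omitted. Take $V_b\propto r_b^{-2}$, so that $\operatorname{tr}\mathcal D[\phi]=-2\langle H_2\rangle$. Suppose that $V=\min|V_b|>\|H_1\|$. With the energy origin midway between the $s$ and $p$ levels, this is the usual condition for the covalent gap.

Taking the inner product of $(H-\lambda)\phi$ with $H_2\phi$, and using $\|H_2\phi\|\ge V$, gives
$$\lambda\langle H_2\rangle\ge V\,(V-\|H_1\|-\delta).$$
The right side is positive for small $\delta$, and $|\lambda|$ is bounded. Hence **every eigenstate of this model on a tetrahedral network satisfies $\mathcal R\asymp TI$**, whether it is compact, filamentary or extended.

The electronic constants can be made explicit for one orbital per atom. Take arbitrary site energies $\varepsilon_i$ and the Su-Schrieffer-Heeger coupling [17],
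$$H_{ij}=-t_b+\alpha e_b,\qquad |t_b|\le t .$$
For real $\psi$, the tension is $s_b=2\alpha\psi_i\psi_j$, so $\|s\|^2\le2z\alpha^2I$. Let $\Delta=\min_i|\lambda-\varepsilon_i|$. The eigenvalue equation gives $\Delta^2\psi_i^2\le zt^2\sum_{j\sim i}\psi_j^2$. Multiplying by $\psi_i^2$ and summing gives $\|s\|^2\ge2\alpha^2\Delta^2I/(zt^2)$. Equation (20) then gives our second result.

**Result 2.** *Every eigenstate of the one-orbital model on a tetrahedral network satisfies*
$$\Big(\frac{\Delta}{zt}\Big)^2\frac{K_-}{K^*}\;\le\;\frac{K_-\,\mathcal R}{2z\alpha^2\,T\,I}\;\le\;1 .\tag{21}$$

Consider a fourfold network with identical springs $K$ and $|\varepsilon_i|\le\varepsilon$. Tail states with $|\lambda|\ge4t-\varepsilon$ have $\Delta\ge4t-2\varepsilon$. For them the two bounds merge:
$$\mathcal R=\frac{8\alpha^2T}{K}\,I\,\Big[1+O(\varepsilon/t)+O(\Lambda K_\theta/K)\Big].$$
This is a true proportionality, with the same constant for all shapes and localization lengths.

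We turn to the coupling itself, whose total strength is $\sum_\omega\Xi^2(\omega)=\|g\|^2$. In case (a), suppose that every regular atom is within a bounded number of bonds of a regular atom with fewer than four neighbors. This is the bonding pattern of silica and of uniformly hydrogenated silicon. Equation (14) with $p_k=0$ gives $\|s\|\le C\|g\|$, while $\|g\|\le C\|s\|$ always holds. Hence
$$\sum_\omega\Xi^2(\omega)\asymp I .\tag{22}$$

So far $\lambda$ has been linearized in $u$. For the one-orbital model on a tetrahedral network we can remove this approximation. Let $u$ have the Gibbs weight $e^{-U/T}$, where $U$ is any smooth potential whose Hessian obeys Eq. (2) everywhere. Flat directions of $U$ are factored out, the remaining weight is assumed normalizable, and $u$ is measured from its mean.

Let $\lambda$ now be the exact $n$th eigenvalue of $H(Bu)$, for any $n$, and let $\mathcal R_T$ be its thermal variance. It is Lipschitz in $e$, and $\partial\lambda/\partial e_b=s_b$ almost everywhere, so level crossings are allowed. Two participation ratios appear, the mean $\langle I\rangle$ and
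$$\bar I=\sum_i\langle q_i\rangle^2\le\langle I\rangle .$$
Put $\Delta=\min_i|\langle\lambda\rangle-\varepsilon_i|$.

**Result 3.** *At every temperature,*
$$\frac{\Delta^2\,\bar I}{(1+\Gamma)^2}\le\mathcal R_T\le\frac{2z\alpha^2T}{K_-}\langle I\rangle,\qquad
\Gamma^2=\frac z2\Big(1+\frac{K^*}{K_-}+\frac{K^*t^2}{\alpha^2T}\Big).\tag{23}$$
*If $U$ is harmonic, then also*
$$\mathcal R_T\le\frac{2z\alpha^2T}{K_-}\,\frac{2\langle I\rangle}{\ln(\langle I\rangle/\bar I)} .\tag{24}$$

To prove this, write $u=Je+y$ with $y\in\ker B$, and integrate out $y$. The stretches then have a weight $e^{-W(e)/T}$ with
$$K_-\le\nabla^2W\le K^* .\tag{25}$$
For the left inequality, $U-\frac12K_-\|e\|^2$ is jointly convex, and marginals of log-concave functions are log-concave [18]. For the right, $\frac12K^*\|e\|^2-U(Je+y)$ is convex in $e$ by Eq. (18), and integrals of log-convex functions are log-convex.

The Brascamp-Lieb inequality [18] states that $\nabla^2W\ge K_-$ implies $\operatorname{Var}f\le(T/K_-)\langle|\nabla f|^2\rangle$. This gives the upper bound in Eq. (23), and also $\langle e_b^2\rangle\le T/K_-$.

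For the lower bound we use the Cramér-Rao method. Define
$$d_i=\langle(\lambda-\varepsilon_i)q_i\rangle,\quad a_{ij}=d_i+d_j,\quad X_b=a_b(e_b-t_b/\alpha),$$
and put $Y=X\cdot\nabla W/T-\operatorname{div}X$. Integration by parts gives $\langle fY\rangle=\langle X\cdot\nabla f\rangle$, and in particular $\langle Y\rangle=0$. The eigenvalue equation reads
$$\sum_{j\sim i}(e_{ij}-t_{ij}/\alpha)s_{ij}=2(\lambda-\varepsilon_i)q_i ,$$
so $\operatorname{Cov}(\lambda,Y)=2\|d\|^2$. Taking $f=Y$, and using Eq. (25) with $\|a\|^2\le2z\|d\|^2$, gives
$$\langle Y^2\rangle=\langle X\cdot\nabla^2W\,X\rangle/T+\|a\|^2\le4\Gamma^2\|d\|^2 .$$
The Cauchy-Schwarz inequality yields $\|d\|\le\Gamma\sqrt{\mathcal R_T}$. Finally,
$$d_i=(\langle\lambda\rangle-\varepsilon_i)\langle q_i\rangle+\operatorname{Cov}(\lambda,q_i),\qquad\sum_i\operatorname{Cov}(\lambda,q_i)^2\le\mathcal R_T\langle I\rangle\le\mathcal R_T .$$
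Hence $\Delta\sqrt{\bar I}\le(1+\Gamma)\sqrt{\mathcal R_T}$, as claimed.

Equation (24) is Talagrand's logarithmic improvement, obtained by the semigroup argument of Ref. [19]. For harmonic $U$, the vector $e$ is Gaussian with covariance $G\le T/K_-$. Its Ornstein-Uhlenbeck semigroup $\Pi_\zeta$ satisfies
$$\mathcal R_T=\int_0^\infty e^{-\zeta}\langle\Pi_{\zeta/2}s\cdot G\,\Pi_{\zeta/2}s\rangle\,d\zeta .$$
Nelson's inequality [20] bounds the thermal $L^2$ norm of $\Pi_{\zeta/2}s_b$ by the $L^{1+\sigma}$ norm of $s_b$, where $\sigma=e^{-\zeta}$. Interpolate this between $L^1$ and $L^2$, where the $L^1$ norm has the exponent $(1-\sigma)/(1+\sigma)\ge(1-\sigma)/2$. Using $|s_b|\le|\alpha|(q_i+q_j)$ and Hölder's inequality over bonds, we find
$$\mathcal R_T\le\frac{2z\alpha^2T}{K_-}\langle I\rangle\int_0^1\big(\bar I/\langle I\rangle\big)^{(1-\sigma)/2}d\sigma ,$$
which implies Eq. (24).

Thus, for harmonic lattices with $T$ bounded above and $\Delta$ bounded below, **$\mathcal R_T\asymp T\langle I\rangle$ holds if and only if $\bar I\asymp\langle I\rangle$**. The law requires a state that stays in place as the lattice moves. This may explain why the correlation in Ref. [5] weakens at high temperature, though we have not tested that interpretation.

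Three examples show the limits of the law. In each we use one orbital per atom and make a chosen profile an eigenstate by choosing the site energies.

*The mode-by-mode law fails on diamond.* On a large piece of the diamond lattice take $\psi_i\propto e^{-|R_i|/\xi}$ and $\varepsilon_i=\lambda+t\sum_{j\sim i}\psi_j/\psi_i$. Here $I\asymp\xi^{-3}$, and Result 2 gives $\mathcal R\asymp TI$. But $\sum_jn_{ij}=0$ implies $|g_i|\le Cq_i/\xi$, apart from negligible surface terms. Therefore $\sum_\omega\Xi^2\le CI^{5/3}$. For $\xi$ of one bond length, the force on a neighbor of the central atom is of order one, and $\sum_\omega\Xi^2\asymp I$. The phonons and coupling matrices are the same for all $\xi$. So the form $\Xi^2(\omega)\sim If(\omega)$ proposed in Ref. [5] cannot hold with a common $f$, even up to constants.

*The variance law fails for a filament on a sixfold lattice.* Take a large cube of the simple cubic lattice with $u\cdot\Phi u=K\|\nabla u\|^2$. Let $H$ be a sum of three chain Hamiltonians, with hoppings varying as $r_b^{-2}$ under strain.

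The two transverse chains have zero site energies, end on even sites, and have hoppings $t,2t,t,2t,\dots$ outward from the origin. Each has the zero mode $\varphi(2k)\propto(-\frac12)^{|k|}$, $\varphi(2k+1)=0$. On the third chain choose the site energies as above, so that
$$\psi\propto e^{-|x_1|/\xi}\varphi(x_2)\varphi(x_3)$$
is an eigenstate. A generic rescaling of the transverse chains makes it nondegenerate. Condition (P) holds, because $\operatorname{tr}\mathcal D[\phi]=-2\langle H-\varepsilon\rangle$ and $\lambda-\varepsilon_i\le-ct$ at every site.

All transverse tensions vanish, so $|g_i|\le Cq_i/\xi$ away from the end faces, while $I\asymp1/\xi$. Since $\sum_ig_i=0$, the Sobolev inequality $\|u-\bar u\|_6\le C\|\nabla u\|$ gives
$$\mathcal R\le CT\|g\|_{6/5}^2\le CT\,I^{7/3}.$$
Thus $\nu=1$ does not follow from (P) alone. A straight string can carry tension with almost no net force, and the network inequality excludes exactly this in a tetrahedral solid.

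*Localization alone is insufficient.* With three such zero-mode chains, $\psi=\varphi(x_1)\varphi(x_2)\varphi(x_3)$ has $I\asymp1$, yet every tension vanishes and $\Xi\equiv0$. Condition (P) therefore cannot simply be dropped.

## V. CONCLUSION

We have proved that 1) under a condition on the pressure coefficient, localization forces a size-independent electron-phonon coupling for any short-range Hamiltonian, 2) the eigenvalue variance is comparable to the IPR on tetrahedral networks with radial coupling, and whenever the shear deformation potential is small enough, 3) in the one-orbital model the proportionality becomes exact at the band edge for weak bond bending, and 4) that model obeys nonperturbative bounds at all temperatures. The counterexamples show that neither the variance law nor its mode-resolved form is universal.

The constant $\Lambda$ is uniform, but our proof gives no useful numerical value for it. Long-range polar coupling is excluded, and we have not checked (P) or (T1)–(T3) on a first-principles model. Whether $\nu=1$ holds for general angle-dependent couplings on tetrahedral networks remains open.
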